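\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\kK}{\mathfrak{K}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Quartic Tensor Models on the Whole Cut Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
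\maketitle

\section*{Introduction}

\subsubsection*{A short history of constructive tensor models}

Random tensors of rank $D$ and size $N$ share with random matrices an expansion in powers of $1/N$ \cite{Gur12,BGR}. This expansion is first obtained by sorting the Feynman graphs of a divergent series. Whether the actual cumulants behave as the graphs predict is a question for constructive theory.

The usual tool is the loop vertex expansion of Rivasseau \cite{Riv07}. Gurau applied it to the melonic quartic model \cite{GurU,Gur14}, and Gurau and Krajewski to the cumulants of the quartic matrix model \cite{GK}. Delepouve, Gurau and Rivasseau then treated an arbitrary set $\cQ$ of quartic interactions \cite{DGR}. Their result is the central theorem of Delepouve's thesis \cite[Theorems 4.3 and 4.4]{Del}. It concerns couplings in the cardioid
\[
 |\lambda|<\frac{1}{4|\cQ|}\cos^2\frac{\arg\lambda}{2}\ .
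\]
There, the cumulant of order $2k$ with boundary graph $\tau$ is analytic, Borel summable uniformly in $N$, and of size $O(N^{D-(D-1)k-C(\tau)})$, where $C(\tau)$ counts the components of $\tau$. The higher orders in $1/N$ are controlled in the same domain.

\subsubsection*{Recent developments}

The non-melonic interactions can be \emph{enhanced} by powers of $N$ so that they survive at large $N$. At even rank, the leading maps are then cacti of planar maps of several types, instead of trees. Bonzom, Delepouve and Rivasseau established analyticity and Borel summability for these models, again in cardioids \cite[Section V]{BDR}.

Large couplings have been approached in the matrix case $D=2$ through a variational loop vertex expansion. Sazonov states the analyticity of the free energy for $|\arg\lambda|<3\pi/2$ \cite{Saz}, and Rivasseau that of the cumulants for $|\arg\lambda|<\pi-\epsilon$ \cite{Riv26}. We do not use these results, and we return to the first one in Section \ref{sec:further}. For a general set of tensor interactions, we know of no corresponding theorem outside a cardioid.

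\subsubsection*{Plan of the paper}

We remove the restriction on the coupling, for every rank, every set of quartic interactions and every scaling up to maximal enhancement. The models are defined in Section \ref{sec:model}.

In Section \ref{sec:IF}, the sum over trees is replaced by the resolvent of a single self-adjoint operator. It follows that, \emph{at every $N$}, the partition function has no zero in the plane cut along the negative axis. The two-point cumulant is a Stieltjes function, and its Pad\'e approximants converge uniformly in $N$.

Section \ref{sec:rem} bounds the Taylor remainders up to the cut. Section \ref{sec:maps} shows that every order in $1/N$ converges for $|\lambda|<\lambda_c$, where $-\lambda_c$ is the critical point of the leading order.

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. Every cumulant has a complete $1/N$ expansion on the whole cut plane, with coefficients analytic on $\setC\setminus(-\infty,-\lambda_c]$. The expansion stays uniform as $\lambda$ approaches any point of $(-\lambda_c,0]$. The cumulants thus obey the optimal bound in $N$, and after the optimal rescaling they are Borel summable with constants independent of $N$.

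Section \ref{sec:further} shows that zeros accumulate at the critical point, so that neither the angle $\pi$ nor the radius $\lambda_c$ can be increased.

\section{The model}\label{sec:model}

\subsubsection*{Interactions and scalings}

Let $D\ge2$, $\cD=\{1,\dots,D\}$ and $n=N^D$. A tensor is a vector $T\in(\setC^N)^{\otimes D}=\setC^n$. The quartic invariant of colours $\cC\subset\cD$ is
\[
 V_\cC(T)=\tr_\cC\big[(\tr_{\cD\setminus\cC}TT^*)^2\big]\ .
\]
Since $V_\cC=V_{\cD\setminus\cC}$, we always take $1\le|\cC|\le D/2$, with $1\in\cC$ when $|\cC|=D/2$. A model consists of a non-empty family $\cQ$ of such sets, with weights $g_\cC>0$ and integers $s_\cC\ge0$. Its interaction and partition function are
\begin{equation}
 V(T)=\frac12\sum_{\cC\in\cQ}g_\cC N^{|\cC|-D-s_\cC}\,V_\cC(T)\ ,\qquad
 Z(\lambda)=\int e^{-|T|^2-\lambda V(T)}\,dT\ ,
\end{equation}
where $dT$ is the Lebesgue measure divided by $\pi^n$. With $g_\cC=1$, the choice $s_\cC=|\cC|-1$ gives the \emph{standard} model of \cite[Chapter 4]{Del}, and $s_\cC=0$ gives the \emph{maximally enhanced} model of \cite[Chapter 6]{Del}. By the Cauchy-Schwarz inequality,
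\begin{equation}\label{eq:stab}
 V(T)\ge\frac{g}{2n}|T|^4\ ,\qquad g=\sum_{\cC\in\cQ}g_\cC N^{-s_\cC}\ .
\end{equation}

\subsubsection*{Cumulants}

Let $\tau=(\tau_1,\dots,\tau_D)$ be permutations of $k\ge1$ elements, and let $N\ge k$. We write $\kK(\tau;\lambda)$ for the joint cumulant of the $2k$ entries
\[
 T_{j\dots j}\ ,\qquad \bar T_{\tau_1(j)\dots\tau_D(j)}\ ,\qquad 1\le j\le k\ .
\]
By unitary invariance, an arbitrary cumulant of $k$ entries of $T$ and $k$ entries of $\bar T$ is the sum of the $\kK(\tau;\lambda)$ over those $\tau$ which match their indices. All other cumulants vanish. Our normalisation differs from that of \cite{Del} only by a sum over the relabellings of the external legs. For $k=1$ we write $G(\lambda)=\langle|T|^2\rangle/n$.

\subsubsection*{Maps}

We recall the Feynman expansion from \cite[Chapters 2 and 6]{Del}. A map $\cM$ is a graph with a cyclic order of the half-edges at each vertex. Each edge $e$ has a \emph{type} $\cC(e)\in\cQ$, and the weight of $\cM$ is $\prod_e g_{\cC(e)}$. The sub-map $\cM_c$ consists of all the vertices and of the edges whose type contains $c$. Its faces are the faces of colour $c$. A vertex may carry a cilium in one corner, which stands for a pair of labelled external legs. The faces which meet the cilia define the boundary $\tau$, and the others are internal. The exponent of a map is
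\begin{equation}
 \Omega(\cM)=\sum_e\big(D-|\cC(e)|+s_{\cC(e)}\big)-F_{\rm int}(\cM)\ .
\end{equation}
Let $a_{p,\omega}\ge0$ be the total weight of the connected maps with boundary $\tau$, $p$ edges and exponent $\omega$. At fixed $N$, as $\lambda\to0^+$,
\begin{equation}\label{eq:feyn}
 \kK(\tau;\lambda)\sim\sum_{p\ge0}a_p(N)(-\lambda)^p\ ,\qquad a_p(N)=\sum_{\omega}a_{p,\omega}N^{-\omega}\ .
\end{equation}
For $k=1$ these coefficients are written $b_p(N)$ and $b_{p,\omega}$. The \emph{critical coupling} $\lambda_c$ is the radius of convergence, possibly infinite, of the leading order $\sum_p b_{p,0}\lambda^p$. We set
\[
 U=\setC\setminus(-\infty,0]\ ,\qquad U_c=\setC\setminus(-\infty,-\lambda_c]\ .
\]
The letter $K$ denotes constants which may change from line to line. They may depend on the model, on $\tau$ and on the parameters fixed in a statement, but never on $N$, $p$ or $\lambda$.

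\section{Intermediate field representation}\label{sec:IF}

\subsection{The resolvent formula}

For $M\in M_n(\setC)$ with $\re M=\frac12(M+M^*)>0$, define
\[
 \cZ(M)=\int e^{-\langle T,MT\rangle-V(T)}\,dT\ .
\]
Rescaling $T$ gives $Z(\lambda)=t^n\cZ(t)$ with $t=\lambda^{-1/2}$. The cut plane $U$ corresponds to $\re t>0$. We write $\partial_B$ for the complex derivative with respect to $M$ in the direction $B$.

\begin{theorem}\label{thm:res}
For every $N\ge1$ there are a von Neumann algebra $\cA\supset M_n(\setC)$ with a faithful normal tracial state $\varphi$, and a self-adjoint operator $L$ affiliated with $\cA$, with the following properties. Whenever $\re M>0$, we have $\cZ(M)\ne0$ and
\begin{equation}\label{eq:res}
 \partial_B\log\cZ(M)=-n\,\varphi\big(B\,(M+iL)^{-1}\big)\ .
\end{equation}
Moreover, for all $p\ge0$,
\begin{equation}\label{eq:mom}
 \varphi(L^{2p})\le K^p(1+p/N)^p\ .
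\end{equation}
\end{theorem}

The proof occupies the rest of this subsection. We let the intermediate field evolve as a Brownian motion. This leads to the Hamilton-Jacobi equation which underlies the forest formula \cite{BK}. We solve it along stochastic characteristics, as is done for real actions in \cite{BBD}. The end point of a characteristic turns out to obey the Dyson equation of an operator-valued semicircular element \cite{HRS}.

\subsubsection*{Two tools}

The first tool is the construction of Shlyakhtenko \cite{Shl}. Let $\cB$ be a von Neumann algebra with a faithful normal tracial state $\varphi$. Let $\eta:\cB\to\cB$ be normal, completely positive, and symmetric in the sense that $\varphi(\eta(x)y)=\varphi(x\eta(y))$. Then $(\cB,\varphi)$ embeds in a pair $(\cA,\varphi)$ of the same kind, with trace-preserving conditional expectation $E_\cB$. The algebra $\cA$ contains a self-adjoint $S$ with $\|S\|\le2\|\eta(1)\|^{1/2}$ such that, for $q\ge1$ and $x_0,\dots,x_q\in\cB$,
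\begin{equation}\label{eq:semi}
 E_\cB[x_0Sx_1\cdots Sx_q]=\sum_{j=2}^q x_0\,\eta\big(E_\cB[x_1S\cdots Sx_{j-1}]\big)\,E_\cB[x_jS\cdots Sx_q]\ .
\end{equation}
The second tool is the pair of H\"older and Minkowski inequalities for the norms $\|x\|_q=\varphi(|x|^q)^{1/q}$ of affiliated operators \cite{FK}.

\subsubsection*{The Brownian intermediate field}

Let $A_j$ run over the matrices $(g_\cC N^{|\cC|-D-s_\cC})^{1/2}\,e\otimes1$, where $\cC\in\cQ$ and $e$ runs over an orthonormal basis of the Hermitian matrices of colours $\cC$. Then $V(T)=\frac12\sum_j\langle T,A_jT\rangle^2$, and
\begin{equation}
 \Phi(B):=\sum_jA_j\tr(A_jB)=\sum_{\cC\in\cQ}g_\cC N^{-s_\cC}\ \frac{\tr_{\cD\setminus\cC}B}{N^{D-|\cC|}}\otimes1\ .
\end{equation}
Thus $\Phi$ is a positive combination of trace-preserving conditional expectations, and $\Phi(1)=g$. This positivity is the property of tensor invariants on which the proof rests.

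Take independent real Brownian motions $\beta^j_u$, $0\le u\le1$, with filtration $\cF_u$. Set $H_u=\sum_jA_j\beta^j_u$ and $H=H_1$. Let $\cB$ be the algebra of bounded $\cF_1$-measurable random $n\times n$ matrices, with $\varphi=n^{-1}\E\tr$, and define
\begin{equation}
 \eta(Y)=\int_0^1\Phi\big(\E[Y|\cF_u]\big)\,du\ .
\end{equation}
This map is completely positive and symmetric, with $\eta(1)=g$ and hence $\|\eta\|=g$. It is normal, being the adjoint of its extension to $L^1$. We take the corresponding $\cA$ and $S$, and put
\[
 L=H+S\ .
\]

A standard Gaussian Hermitian matrix $\sigma$ of size $d$ satisfies $\E\|\sigma\|\le2\sqrt d$, so that $(\E\|\sigma\|^{2p})^{1/2p}\le K\sqrt{d+p}$ by Gaussian concentration. Therefore
\[
 \|L\|_{2p}\le2\sqrt g+K\sum_{\cC\in\cQ}\Big(\frac{N^{|\cC|}+p}{N^{D-|\cC|}}\Big)^{1/2}\le K(1+p/N)^{1/2}\ ,
\]
which is \eqref{eq:mom}.

\subsubsection*{Large mass}

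We first prove \eqref{eq:res} when $\re M$ is large, with a threshold that may depend on $N$. The Hubbard-Stratonovich transformation reads
\[
 \cZ_u(M):=\int e^{-\langle T,MT\rangle-uV(T)}\,dT=\E\det(M+iH_u)^{-1}\ .
\]
Choose $m\ge2\sqrt g$ so large that $\E\,e^{n\|H\|/m}\le3/2$. If $\re M>m$, then $\|(M+ivH_u)^{-1}\|\le1/m$ for real $v$, and
\[
 \frac{\det M}{\det(M+iH_u)}=\exp\Big(-i\int_0^1\tr\big[H_u(M+ivH_u)^{-1}\big]dv\Big)
\]
has an exponent of modulus at most $n\|H_u\|/m$. Hence $|\cZ_u(M)\det M-1|\le1/2$ for $0\le u\le1$. The matrix
\[
 \Gamma_u(M)=\frac{\E\big[(M+iH_u)^{-1}\det(M+iH_u)^{-1}\big]}{\cZ_u(M)}
\]
is thus holomorphic on $\re M>m$, with $\|\Gamma_u\|\le3/m$. It satisfies $\partial_B\log\cZ_u=-\tr(B\Gamma_u)$. From $\partial_u\cZ_u=-\frac12\sum_j\partial_{A_j}^2\cZ_u$ we obtain
\begin{equation}\label{eq:burgers}
 \partial_u\Gamma_u=-\frac12\sum_j\partial_{A_j}^2\Gamma_u+\sum_j\tr(A_j\Gamma_u)\,\partial_{A_j}\Gamma_u\ ,\qquad\Gamma_0(M)=M^{-1}\ .
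\end{equation}

Let now $\re M>3m$, and consider the stochastic equation
\begin{equation}\label{eq:sde}
 X_u=M+iH_u+\int_0^u\Phi\big(\Gamma_{1-v}(X_v)\big)\,dv\ .
\end{equation}
The drift has norm at most $3g/m<m$, and the noise does not change $\re X_u$. The solution therefore stays in $\re X>2m$, where the derivatives of $\Gamma$ are bounded by Cauchy's estimates. In particular it exists up to $u=1$. By It\^o's formula and \eqref{eq:burgers}, $\Gamma_{1-u}(X_u)$ is a bounded martingale. Writing $Y=X_1^{-1}$ for its final value, we have
\[
 \Gamma_{1-u}(X_u)=\E[Y|\cF_u]\ ,\qquad\Gamma_1(M)=\E\,Y\ .
\]
At $u=1$, equation \eqref{eq:sde} now says $Y^{-1}=M+iH+\eta(Y)$. With $W=(M+iH)^{-1}\in\cB$, this becomes
\begin{equation}\label{eq:dyson}
 Y=W-W\eta(Y)Y\ .
\end{equation}

On the other hand $\|S\|\,\|W\|\le1/3$, so that
\[
 Y':=E_\cB\big[(M+iL)^{-1}\big]=\sum_{q\ge0}(-i)^qE_\cB\big[W(SW)^q\big]
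\]
converges in norm. By \eqref{eq:semi}, $Y'$ also solves \eqref{eq:dyson}. Both $Y$ and $Y'$ lie in the ball of radius $3/m$ of $\cB$. On this ball, the right-hand side of \eqref{eq:dyson} has Lipschitz constant at most $2g/m^2\le1/2$. Hence $Y=Y'$, and
\[
 \tr\big(B\Gamma_1(M)\big)=n\,\varphi(BY')=n\,\varphi\big(B(M+iL)^{-1}\big)\ .
\]

\subsubsection*{Analytic continuation}

Since $L$ is self-adjoint, $(M+iL)^{-1}$ is holomorphic on the whole convex set $\re M>0$, and so is $\cZ$. The identity
\[
 \partial_B\cZ(M)=-n\,\varphi\big(B(M+iL)^{-1}\big)\,\cZ(M)
\]
holds for $\re M>3m$, hence on all of this set. Along any segment it is a linear homogeneous differential equation for $\cZ$. As $\cZ(1)>0$, the function $\cZ$ vanishes nowhere. Theorem \ref{thm:res} is proved. \qed

\subsection{The two-point cumulant}

\begin{corollary}\label{cor:stieltjes}
For every $N$, there is a probability measure $\rho_N$ on $[0,\infty)$, with moments $b_p(N)=\varphi(L^{2p})$, such that for $\lambda\in U$,
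\begin{equation}\label{eq:stieltjes}
 G(\lambda)=\int\frac{d\rho_N(x)}{1+\lambda x}\ ,\qquad\log Z(\lambda)=-\frac{N^D}{2}\int\log(1+\lambda x)\,d\rho_N(x)\ .
\end{equation}
The Pad\'e approximants $[j-1/j]$ of the Feynman series of $G$ converge to $G$, uniformly on compact subsets of $U$ and uniformly in $N$.
\end{corollary}

\begin{proof}
By \eqref{eq:res}, $G=-\frac tn\partial_t\log\cZ(t)=\varphi((1+i\sqrt\lambda L)^{-1})$. For $\lambda>0$ this is real, so it equals its real part $\varphi((1+\lambda L^2)^{-1})$. We take for $\rho_N$ the law of $L^2$ under $\varphi$, and continue analytically. The second formula follows from $\lambda\partial_\lambda\log Z=-\frac n2(1-G)$.

The Pad\'e approximant is obtained by replacing $\rho_N$ by its Gauss quadrature $\rho_{N,j}$, a probability measure on $[0,\infty)$ with the same moments up to order $2j-1$ \cite[Chapter 5]{BG}. From any sequence of pairs $(N,j)$ with $j\to\infty$, extract a subsequence along which all the $b_p(N)$ converge. By \eqref{eq:mom}, the limits $b_p$ obey Carleman's condition $\sum_p b_p^{-1/2p}=\infty$. Hence $\rho_N$ and $\rho_{N,j}$ have the same weak limit, and the difference of their transforms tends to zero locally uniformly. As the sequence was arbitrary, the convergence is uniform in $N$.
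\end{proof}

\section{Bounds on the remainder}\label{sec:rem}

We now estimate the Taylor remainder of an arbitrary cumulant,
\[
 R_p(\lambda)=\kK(\tau;\lambda)-\sum_{j<p}a_j(N)(-\lambda)^j\ .
\]
The bounds lose a fixed power of $N$, which will be recovered in Section \ref{sec:main}.

\begin{proposition}\label{prop:rem}
For every $N\ge k$, the cumulant $\kK(\tau;\lambda)$ is analytic on $U$. For $p\ge0$ and $\lambda=|\lambda|e^{i\phi}\in U$, with $|\phi|<\pi$,
\begin{align}
 |R_p(\lambda)|&\le K\Big[\frac{n(p+1)}{\cos(\phi/2)}\Big]^k\,b_p(N)\,|\lambda|^p\ ,\label{eq:rem1}\\
 |R_p(\lambda)|&\le\big[2N(p+1)(1+|\lambda|^{-1})\big]^K\,b_p(N)\,|\lambda|^p\ .\label{eq:rem2}
\end{align}
\end{proposition}

\subsubsection*{Products of resolvents}

Let $z=\sqrt\lambda$ and $\cR=(1+izL)^{-1}$, so that $\|\cR\|\le1/\cos(\phi/2)$. Differentiating \eqref{eq:res} at $M=t$ shows that the joint cumulant of the bilinears $\langle T,B_1T\rangle,\dots,\langle T,B_jT\rangle$ is
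\begin{equation}\label{eq:bilin}
 n\sum_{\pi\in S_{j-1}}\varphi\big(B_j\cR B_{\pi(1)}\cR\cdots B_{\pi(j-1)}\cR\big)\ .
\end{equation}
Expand $\kK(\tau;\lambda)$ in moments. Only moments with as many $T$ as $\bar T$ survive. In each of them, pair the factors arbitrarily into bilinears, for which $B$ is a matrix unit, and expand in the cumulants \eqref{eq:bilin}. This writes $\kK$ as a linear combination, with coefficients depending only on $k$, of products of at most $k$ factors $n\varphi(\cdots)$. Each product contains $k$ matrix units and $k$ resolvents. Analyticity on $U$ follows.

We insert
\[
 \cR=\sum_{a<q}(-izL)^a+(-izL)^q\cR
\]
into the first resolvent of a product with $q=2p$. In the term of index $a$, we do the same for the second resolvent with $q=2p-a$, and so on. The result is a polynomial in $z$ of degree less than $2p$, plus at most $(2p+1)^k$ terms which contain $z^{2p}$, exactly $2p$ letters $L$, and at most $k$ resolvents. By H\"older's inequality, a trace with $a\le 2p$ letters $L$ is bounded by $\|L\|_{2p}^a$ times the operator norms of its other factors. Each remaining term is thus at most $n^k b_p(N)|\lambda|^p\cos^{-k}(\phi/2)$. The polynomials add up to the truncation of \eqref{eq:feyn}, by uniqueness of asymptotic expansions. This proves \eqref{eq:rem1}.

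Letting $\lambda\to0^+$ and using \eqref{eq:mom}, we also get
\begin{equation}\label{eq:ap}
 a_p(N)\le N^{Dk}K^{p+1}(1+p/N)^p\ .
\end{equation}

\subsubsection*{Approaching the cut}

We remove the cosine by extrapolating with Markov's inequality for polynomials, a device which is also used, in the variable $1/N$, in \cite{CGTV}.

By \eqref{eq:stab}, for a monomial $O$ of even degree at most $2k$, the following integral is entire in $t$ and satisfies
\begin{equation}\label{eq:upper}
 \Big|\int O\,e^{-t|T|^2-V(T)}\,dT\Big|\le(n+k)^k\exp\frac{n(1+|t|)^2}{2g}\ .
\end{equation}
By \eqref{eq:res}, $\partial_t\log\cZ$ has negative real part for $\re t>0$, and has modulus at most $n$ for $\re t\ge1$. By \eqref{eq:stieltjes}, $\cZ(1)\ge e^{-nb_1(N)/2}$. Therefore
\begin{equation}\label{eq:lower}
 |\cZ(t)|\ge|\cZ(t+s)|\ge|\cZ(t+1)|\ge e^{-Kn(1+|t|)}\qquad(\re t>0,\ 0\le s\le1)\ .
\end{equation}

Put $f(t)=t^{2p}R_p(t^{-2})$. The bound \eqref{eq:rem1} reads $|f(t)|\le A(|t|/\re t)^k$, with $A=K[n(p+1)]^kb_p(N)$. We may assume $A\ge b_p(N)\ge b_1(N)^p\ge g^p$, since $b_1(N)=\varphi(H^2)+g$. Fix $t$ with $\re t>0$ and define
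\[
 h(s)=f(t+s)\,\frac{\cZ(t+s)^k}{\cZ(t)^k}\ .
\]
The expansion of $\kK$ in moments shows that $h$ is entire. By \eqref{eq:ap}, \eqref{eq:upper}, \eqref{eq:lower} and $1/g\le(2N)^K$, there is a positive integer
\[
 d\le\big[2N(p+1)(1+|t|)\big]^K
\]
such that $|h(s)|\le Ae^d$ for $|s|\le3$. The Taylor polynomial $h_d$ of degree $d$ thus differs from $h$ by at most $Ae^d\sum_{j>d}3^{-j}\le A$ on $[0,1]$. By \eqref{eq:lower} again,
\[
 |h(s)|\le A\Big(\frac{1+|t|}{s}\Big)^k\qquad(0<s\le1)\ .
\]
Markov's inequality on $[0,1]$ is $\max|h_d'|\le2d^2\max|h_d|$. It implies that the maximum of $|h_d|$ on $[0,1]$ is at most twice its maximum on $[1/(4d^2),1]$. Hence
\[
 |f(t)|=|h_d(0)|\le2A\big[4d^2(1+|t|)\big]^k+2A\ ,
\]
which gives \eqref{eq:rem2} and completes the proof of Proposition \ref{prop:rem}. \qed

\section{Map bounds}\label{sec:maps}

The next theorem says that no order in $1/N$ becomes critical before the leading one.

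\begin{theorem}\label{thm:maps}
We have $a_{p,\omega}=0$ for $\omega<0$, and $\lambda_c>0$. For every $\tau$, every $\omega\ge0$ and every $0<r<\lambda_c$, there is a $K$ such that $a_{p,\omega}\le Kr^{-p}$ for all $p$.
\end{theorem}

We prove it by turning a map of bounded exponent with $p$ edges into leading order maps, in $O(\sqrt p)$ operations. An operation is the deletion of an edge, the \emph{splitting} of a vertex at two of its corners into two vertices, or the inverse of a splitting, which we call \emph{merging}.

\subsubsection*{The degree}

Consider a map without cilia, possibly disconnected. Let $\nu$ and $\gamma$ be its number of independent cycles and its genus, summed over the components. Let $\nu_c$ and $\gamma_c$ be the same quantities for $\cM_c$. We define
\begin{equation}
 \Psi=D\nu-2\sum_c\nu_c\ ,\qquad\delta=\Psi+2\sum_c\gamma_c+\sum_es_{\cC(e)}\ .
\end{equation}
Deleting a bridge leaves $\Psi$ unchanged. Deleting any other edge $e$ lowers $\Psi$ by at least $D-2|\cC(e)|\ge0$. Since $\Psi=0$ when there are no edges, we always have $\Psi\ge0$.

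If there are $v$ vertices and $\cM_c$ has $E_c$ edges, Euler's formula gives $F_c=v-E_c+2\nu_c-2\gamma_c$ faces of colour $c$. For a connected map, it follows that
\[
 \delta=D+\sum_e\big(D-|\cC(e)|+s_{\cC(e)}\big)-\sum_cF_c\ .
\]
Placing cilia makes at least one face of each colour external, and exactly one if there is a single cilium. Thus
\[
 \Omega\ge\delta\ge0\ ,\qquad\text{with }\Omega=\delta\text{ for }k=1\ .
\]
By \eqref{eq:mom} at $N=p$, we then have $b_{p,0}\le b_p(p)\le K^p$, so that $\lambda_c>0$.

We now take a map counted by $a_{p,\omega}$, with $p\ge1$, and erase its cilia. It has $\delta\le\omega$.

\subsubsection*{Step 1: deleting edges}

Delete the edges with $s_{\cC(e)}>0$. There are at most $\omega$ of them. Then, as long as an edge with $|\cC(e)|<D/2$ lies on a cycle, delete it. Each such deletion lowers $\Psi$, so there are at most $\omega$ of these as well. The resulting map has the following property:
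\begin{center}
(P)\quad every edge has $s_{\cC(e)}=0$, and every edge on a cycle has $D/2$ colours.
\end{center}
By our convention on $\cQ$, the edges without the colour $1$ are now all bridges, so $\gamma=\gamma_1$. Deletions do not increase $\gamma_1$. Hence $\gamma\le\omega$, and still $\Psi\le\omega$.

\subsubsection*{Step 2: removing the genus}

The \emph{radial graph} of a map has a node for each vertex and each face, and an edge for each corner. It cuts the surface of the map into quadrangles, one for each edge of the map.

By \cite{AH}, a triangulation with $v$ vertices of a closed orientable surface of positive genus has a non-contractible cycle of length at most $\sqrt{2v}$. We apply this to the second barycentric subdivision of a non-planar component. Each of its triangles lies in one quadrangle, so the cycle can be pushed onto a closed walk of length $O(\sqrt p)$ in the radial graph. This walk contains a non-contractible simple cycle.

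Cutting the surface along this cycle and capping the holes amounts to splitting the $O(\sqrt p)$ vertices which it visits. This either lowers the genus, or separates the component into two components of smaller positive genus. After at most $2\omega$ cuts, the map is planar.

A splitting preserves (P), does not increase $\nu$, and lowers each $\nu_c$ by at most one. After this step we therefore have $\Psi\le K\sqrt p$.

\subsubsection*{Step 3: separating the types}

A \emph{block} is a maximal non-separable sub-map, loops and bridges being blocks. The quantity $\Psi$ is additive over blocks. The next lemma uses a counting argument similar to the one in Cauchy's rigidity theorem.

\begin{lemma}\label{lem:cauchy}
Let a planar map satisfy {\rm(P)} and have a block with edges of two different types. Then one or two splittings or mergings give a planar map which satisfies {\rm(P)} and has a strictly smaller $\Psi$.
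\end{lemma}

\begin{proof}
Let $\kb$ be this block. It has no loop, all its edges have $D/2$ colours, and its faces are bounded by simple cycles. In particular, its radial graph is simple. The rest of the component consists of planar maps inserted in corners of $\kb$. We operate on $\kb$ and carry these insertions along unchanged. This preserves (P), and the change of $\Psi$ can be computed in $\kb$ alone.

Call a corner of $\kb$ \emph{mixed} if its two edges have different types. Mixed corners exist, and no vertex or face has exactly one. They are therefore the edges of a simple planar bipartite graph of minimum degree at least $2$. Such a graph has fewer than twice as many edges as nodes, so it has a node of degree $2$ or $3$. At this node, the mixed corners divide the edges of $\kb$ into two or three runs of pairwise different types.

\emph{The node is a vertex $v$.} We split off its runs one at a time. As $\kb\setminus v$ is connected, the map stays connected, and each splitting lowers $\nu$ by one. Splitting off a run of type $\cC$ lowers $\nu_c$ by at most one, and only if $c\in\cC$. So $\Psi$ does not increase. The last splitting separates two runs of types $\cC\ne\cC'$, and can lower $\nu_c$ only if $c\in\cC\cap\cC'$. Since $|\cC\cap\cC'|<D/2$, it lowers $\Psi$.

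\emph{The node is a face.} Its mixed corners lie at two or three distinct vertices. We merge them across the face one at a time, which preserves planarity. Each merging raises $\nu$ by one and lowers no $\nu_c$. The two merged vertices are joined by a run of some type $\cC$, so $\nu_c$ rises by one for every $c\in\cC$, and $\Psi$ does not increase. At the last merging they are joined by two runs of types $\cC\ne\cC'$. Since $|\cC\cup\cC'|>D/2$, it lowers $\Psi$.
\end{proof}

As $\Psi\ge0$, the lemma can be applied at most $K\sqrt p$ times. We end with a planar map satisfying (P), in which each block is a bridge or has a single type with $D/2$ colours. Every component has $\Psi=0$ and $\gamma_c=0$ for all $c$, hence $\delta=0$. Once given a cilium, it is one of the maps counted by the $b_{j,0}$.

\subsubsection*{Counting}

Fix $r<r'<\lambda_c$. We have used at most $m=\lceil K\sqrt p\rceil$ operations. The final map has at most $m+1$ components, and between $p-2\omega$ and $p$ edges. The total weight of all such maps is at most
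\[
 K(m+1)\,r'^{-p}\Big(\sum_jb_{j,0}\,r'^j\Big)^{m+1}\ .
\]
Each operation can be undone in at most $Kp^2$ ways. The cilia and their labels can be restored in at most $Kp^k$ ways, and the deleted edges have bounded weight. Therefore
\[
 a_{p,\omega}\le r'^{-p}e^{K\sqrt p\log(2p)}\le Kr^{-p}\ ,
\]
which proves Theorem \ref{thm:maps}. \qed

\section{The $1/N$ expansion and uniform Borel summability}\label{sec:main}

By Theorem \ref{thm:maps}, the series
\[
 \kK_\omega(\tau;\lambda)=\sum_{p\ge0}a_{p,\omega}(-\lambda)^p
\]
converges for $|\lambda|<\lambda_c$. Our main theorem controls the expansions in $1/N$ and in $\lambda$ simultaneously.

\begin{theorem}\label{thm:main}
Consider any model of Section \ref{sec:model} and any $\tau$. Every $\kK_\omega(\tau;\cdot)$ extends analytically to $U_c=\setC\setminus(-\infty,-\lambda_c]$. For every integer $\ell\ge0$ and every compact set $\Lambda\subset U_c$, there is a $K$ such that
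\begin{multline}\label{eq:main}
 \Big|\kK(\tau;\lambda)-\sum_{\omega<\ell}N^{-\omega}\kK_\omega(\tau;\lambda)-\sum_{j<p}\sum_{\omega\ge\ell}a_{j,\omega}N^{-\omega}(-\lambda)^j\Big|\\
 \le K^{p+1}\,N^{-\ell}\,\Big(1+\frac pN\Big)^p|\lambda|^p
\end{multline}
for all $N\ge k$, all $p\ge0$ and all $\lambda\in\Lambda\setminus(-\infty,0]$.
\end{theorem}

The case $p=0$ is the complete $1/N$ expansion. In the proof, $E_p$ denotes the quantity inside the absolute value in \eqref{eq:main}, and $f_j=\sum_{\omega\ge\ell}a_{j,\omega}N^{-\omega}$.

\subsection{Bounds on the coefficients}

By \eqref{eq:ap} at size $j+k$, we have $a_j(j+k)\le K_1^{j+1}$, where $K_1$ depends only on the model and on $\tau$. The $a_{j,\omega}$ are non-negative. Hence, for every $\ell'\ge0$,
\begin{equation}\label{eq:tail}
 \sum_{\omega\ge\ell'}a_{j,\omega}N^{-\omega}\le\Big(\frac{j+k}{N}\Big)^{\ell'}K_1^{j+1}\qquad(j+k\le N)\ .
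\end{equation}
If $j+k>N$, any fixed power of $N$ is at most $K^{j+1}$, and we use \eqref{eq:ap} directly. In both cases,
\begin{equation}\label{eq:f1}
 f_j\le K^{j+1}N^{-\ell}(1+j/N)^j\ .
\end{equation}

A sharper bound holds at logarithmic orders. Fix $0<r'<\lambda_c$ and $A>0$. Choose an integer $\ell'>\ell+A\max(0,\log(K_1r'))$. For $N$ large and $j\le A\log N$, the right-hand side of \eqref{eq:tail} is then at most $N^{-\ell}r'^{-j}$. The finitely many $\omega<\ell'$ are covered by Theorem \ref{thm:maps}. Thus, for $N$ large,
\begin{equation}\label{eq:f2}
 f_j\le KN^{-\ell}r'^{-j}\ ,\qquad b_j(N)\le Kr'^{-j}\qquad(j\le A\log N)\ ,
\end{equation}
the second bound being the case $k=1$, $\ell=0$ of the first.

\subsection{Inside the critical circle}

Fix $0<r<r'<\lambda_c$, and let $\lambda\in U$ with $|\lambda|\le r$. For $P\ge p$,
\[
 E_p=\sum_{p\le j<P}f_j(-\lambda)^j+E_P\ ,\qquad
 E_P=R_P-\sum_{\omega<\ell}N^{-\omega}\sum_{j\ge P}a_{j,\omega}(-\lambda)^j\ .
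\]
By \eqref{eq:rem2} and Theorem \ref{thm:maps}, there is an integer $q\ge1$, depending only on the model and on $\tau$, such that
\begin{equation}\label{eq:EP}
 |E_P|\le K\,[N(P+1)]^q\,\big(b_P(N)+r'^{-P}\big)\,|\lambda|^{P-q}\ .
\end{equation}

Suppose first that $p\ge\log N$, or that $N$ is below a fixed bound. Then $N^{q+\ell}\le K^{p+1}$. We take $P=p+q$, and \eqref{eq:main} follows from \eqref{eq:mom}, \eqref{eq:f1} and \eqref{eq:EP}.

Suppose next that $p<\log N$ and that $N$ is large. We choose $A$ with $(A-1)\log(r'/r)\ge2q+\ell$, and take $P=\lfloor A\log N\rfloor$. Then $p+q\le P<N$. By \eqref{eq:f2} and \eqref{eq:EP},
\[
 |E_p|\le K\Big[N^{-\ell}+N^{2q}\Big(\frac r{r'}\Big)^{P-p-q}\Big]\Big(\frac{|\lambda|}{r'}\Big)^p\le KN^{-\ell}\Big(\frac{|\lambda|}{r'}\Big)^p\ .
\]
This proves \eqref{eq:main} for $|\lambda|\le r$.

\subsection{Large couplings}

The rest of the cut plane is reached by a version of Vitali's theorem for complete asymptotic expansions.

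\begin{lemma}\label{lem:vitali}
Let the functions $F_N$ be holomorphic on $U$ and $O(N^m)$ on each compact subset, for a fixed $m\ge0$. Suppose that $F_N\sim\sum_{\omega\ge0}N^{-\omega}F^{(\omega)}$ to all orders, uniformly on a closed disc $\Delta\subset U$. Then the $F^{(\omega)}$ extend holomorphically to $U$, and the expansion holds uniformly on compact subsets of $U$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset U$ be the compact closure of a connected open set containing $\Delta$. By the two-constants theorem, there are $0<\theta<1$ and a compact $\Lambda'\subset U$ such that every holomorphic $h$ on $U$ obeys
\begin{equation}\label{eq:two}
 \|h\|_\Lambda\le\|h\|_\Delta^\theta\,\|h\|_{\Lambda'}^{1-\theta}\ .
\end{equation}
Fix $\omega$ and take $\ell>(\omega+m)/\theta$. As in Richardson extrapolation, solve the Vandermonde system $\sum_{j<\ell}c_j2^{-j\omega'}=\delta_{\omega\omega'}$, for $0\le\omega'<\ell$, and put
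\[
 h_N=N^\omega\sum_{j<\ell}c_jF_{2^jN}\ .
\]
Then $h_N=F^{(\omega)}+O(N^{\omega-\ell})$ on $\Delta$, and $h_N=O(N^{\omega+m})$ on $\Lambda'$. By \eqref{eq:two}, $\|h_{2N}-h_N\|_\Lambda=O(N^{\omega+m-\theta\ell})$, which is summable along the powers of $2$. The limit of $h_N$ along this sequence continues $F^{(\omega)}$ to the chosen open set. Exhausting $U$ by such sets proves the first claim.

We may now apply \eqref{eq:two} to $F_N-\sum_{\omega<\ell}N^{-\omega}F^{(\omega)}$, for any $\ell$. This function is $O(N^{m-\theta\ell})$ on $\Lambda$. Since $\ell$ is arbitrary and $\theta$ does not depend on it, the second claim follows.
\end{proof}

The lemma applies to $F_N=\kK(\tau;\cdot)$ with $m=Dk$, by \eqref{eq:rem1} at $p=0$ and the previous subsection. Hence $\kK_\omega$ extends to $U$, and thus to $U_c=U\cup\{|\lambda|<\lambda_c\}$. On a compact subset of $U$ we obtain $|E_0|\le KN^{-\ell}$. There $|\lambda|$ is bounded below, so \eqref{eq:main} follows from \eqref{eq:f1} and
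\[
 |E_p|\le|E_0|+\sum_{j<p}f_j|\lambda|^j\ .
\]
Every compact subset of $U_c$ is covered by a compact subset of $U$ and a disc $|\lambda|\le r<\lambda_c$. Theorem \ref{thm:main} is proved. \qed

\subsection{Optimal scaling and Borel summability}

Let $\Omega(\tau)$ be the smallest exponent of a connected map with boundary $\tau$.

\begin{corollary}\label{cor:borel}
If no connected map has boundary $\tau$, then $\kK(\tau;\cdot)=0$. Otherwise, for every compact $\Lambda\subset U_c$,
\begin{equation}\label{eq:opt}
 N^{\Omega(\tau)}\kK(\tau;\lambda)=\kK_{\Omega(\tau)}(\tau;\lambda)+O(1/N)
\end{equation}
uniformly on $\Lambda\cap U$, and the limit vanishes at most on a discrete set. The rescaled cumulant $N^{\Omega(\tau)}\kK$ is Borel summable with constants independent of $N$. For $|\theta|<\pi/2$ and $\re(e^{i\theta}/\lambda)>0$,
\[
 \kK(\tau;\lambda)=\frac1\lambda\int_0^{e^{i\theta}\infty}e^{-u/\lambda}\,\widehat\kK(u)\,du\ ,
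\]
where $\widehat\kK$ is the analytic continuation of $\sum_pa_p(N)(-u)^p/p!$. These half-planes cover $U$.
\end{corollary}

\begin{proof}
Equation \eqref{eq:opt} is \eqref{eq:main} with $p=0$ and $\ell=\Omega(\tau)+1$. The limit is analytic and has a non-zero Taylor coefficient.

The Nevanlinna-Sokal theorem \cite{Sok} states that a function analytic in a disc $\re(1/\lambda)>1/R$, with Taylor remainders bounded there by $K^{p+1}p!\,|\lambda|^p$, equals its Borel integral on that disc. With $\ell=\Omega(\tau)$, equation \eqref{eq:main} gives this bound for $N^{\Omega(\tau)}\kK$, because $(1+p)^p\le e^{p+1}p!$. It does so on every rotated disc $\re(e^{i\theta}/\lambda)>1/R$, whose closure lies in $U_c$, and $R$ is arbitrary. If there is no map, the same argument with $\ell=0$ gives $\kK=0$.
\end{proof}

For the standard model with $D\ge3$, one has $\Omega(\tau)\ge-D+(D-1)k+C(\tau)$ by \cite[Theorem 2.2]{Del}. The bound of \cite[Theorem 4.4]{Del} therefore holds on the whole cut plane, and \eqref{eq:opt} improves it whenever this inequality is strict.

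\section{Further discussions}\label{sec:further}

By Pringsheim's theorem, $G_0(\lambda)=\sum_pb_{p,0}(-\lambda)^p$ is singular at $-\lambda_c$ when $\lambda_c$ is finite. The radius in Theorem \ref{thm:main} is thus optimal. For the standard model with $D\ge3$ and $q\ge1$ melonic interactions, the leading maps are plane trees, and
\[
 G_0(\lambda)=\frac{\sqrt{1+4q\lambda}-1}{2q\lambda}\ ,\qquad\lambda_c=\frac1{4q}\ .
\]
This function jumps across the whole half-line excluded from $U_c$.

The opening angle is optimal as well, although $\cZ(t)$ is entire at every $N$.

\begin{proposition}\label{prop:zeros}
If $\lambda_c<\infty$, every disc centred at $t_c=i\lambda_c^{-1/2}$ contains a zero of $\cZ(t)$ for all large $N$. In particular, no sector $|\arg\lambda|<\pi+\epsilon$ is free of zeros of $Z$ for all $N$.
\end{proposition}

\begin{proof}
As $\lambda_c<\infty$, some $s_\cC$ vanishes, so $g$ is bounded below. Suppose that a small disc around $t_c$ contains no zero, along a sequence $N\to\infty$. The harmonic functions $n^{-1}\log|\cZ(t)|$ are uniformly bounded above on it by \eqref{eq:upper}, and below on its right half by \eqref{eq:lower}. By Harnack's inequality they are locally uniformly bounded, and hence so are the functions $G=-t\cZ'(t)/(n\cZ(t))$. By Montel's theorem and Theorem \ref{thm:main}, a subsequence converges to a holomorphic continuation of $G_0(t^{-2})$ to the disc. This contradicts the singularity of $G_0$ at $-\lambda_c$.
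\end{proof}

For $D=2$, this shows that the sector $|\arg\lambda|<3\pi/2$ of \cite[Theorem 1]{Saz} cannot be a domain of analyticity of the free energy for all $N$. Corollary \ref{cor:stieltjes} confirms the part $|\arg\lambda|<\pi$ of that statement.

Some questions are not settled here. We do not prove a $1/N$ expansion for the boundary values on $(-\infty,-\lambda_c)$, nor one which is uniform as $\lambda\to\infty$. The renormalised field theory of \cite[Chapter 5]{Del} is not covered either, since its mass counter-term violates the condition $\re M>0$.

\begin{thebibliography}{99}

\bibitem{AH}
M.~O.~Albertson and J.~P.~Hutchinson,
On the independence ratio of a graph,
J. Graph Theory 2 (1978) 1-8.

\bibitem{BG}
G.~A.~Baker and P.~Graves-Morris,
{\it Pad\'e Approximants}, second edition,
Cambridge University Press (1996).

\bibitem{BBD}
R.~Bauerschmidt, T.~Bodineau and B.~Dagallier,
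Stochastic dynamics and the Polchinski equation: an introduction,
Probab. Surveys 21 (2024) 200-290.

\bibitem{BDR}
V.~Bonzom, T.~Delepouve and V.~Rivasseau,
Enhancing non-melonic triangulations: A tensor model mixing melonic and planar maps,
Nucl. Phys. B 895 (2015) 161-191, arXiv:1502.01365.

\bibitem{BGR}
V.~Bonzom, R.~Gurau and V.~Rivasseau,
Random tensor models in the large $N$ limit: Uncoloring the colored tensor models,
Phys. Rev. D 85 (2012) 084037, arXiv:1202.3637.

\bibitem{BK}
D.~Brydges and T.~Kennedy,
Mayer expansions and the Hamilton-Jacobi equation,
J. Stat. Phys. 48 (1987) 19-49.

\bibitem{CGTV}
C.-F.~Chen, J.~Garza-Vargas, J.~A.~Tropp and R.~van Handel,
A new approach to strong convergence, arXiv:2405.16026.

\bibitem{Del}
T.~Delepouve,
{\it Quartic Tensor Models},
PhD thesis, Universit\'e Paris-Saclay (2017), arXiv:1706.07714.

\bibitem{DGR}
T.~Delepouve, R.~Gurau and V.~Rivasseau,
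Universality and Borel summability of arbitrary quartic tensor models,
Ann. Inst. H. Poincar\'e Probab. Statist. 52 (2016) 821-848, arXiv:1403.0170.

\bibitem{FK}
T.~Fack and H.~Kosaki,
Generalized $s$-numbers of $\tau$-measurable operators,
Pacific J. Math. 123 (1986) 269-300.

\bibitem{Gur12}
R.~Gurau,
The complete $1/N$ expansion of colored tensor models in arbitrary dimension,
Ann. Henri Poincar\'e 13 (2012) 399, arXiv:1102.5759.

\bibitem{GurU}
R.~Gurau,
Universality for random tensors,
Ann. Inst. H. Poincar\'e Probab. Statist. 50 (2014) 1474-1525, arXiv:1111.0519.

\bibitem{Gur14}
R.~Gurau,
The $1/N$ expansion of tensor models beyond perturbation theory,
Commun. Math. Phys. 330 (2014) 973-1019, arXiv:1304.2666.

\bibitem{GK}
R.~Gurau and T.~Krajewski,
Analyticity results for the cumulants in a random matrix model, arXiv:1409.1705.

\bibitem{HRS}
J.~W.~Helton, R.~Rashidi Far and R.~Speicher,
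Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints,
Int. Math. Res. Not. (2007) rnm086.

\bibitem{Riv07}
V.~Rivasseau,
Constructive matrix theory,
JHEP 0709 (2007) 008, arXiv:0706.1224.

\bibitem{Riv26}
V.~Rivasseau,
Variational loop vertex expansion for cumulants, arXiv:2606.03856.

\bibitem{Saz}
V.~Sazonov,
Variational loop vertex expansion, arXiv:2312.00712.

\bibitem{Shl}
D.~Shlyakhtenko,
$A$-valued semicircular systems,
J. Funct. Anal. 166 (1999) 1-47.

\bibitem{Sok}
A.~D.~Sokal,
An improvement of Watson's theorem on Borel summability,
J. Math. Phys. 21 (1980) 261-263.

\end{thebibliography}
\end{document}
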